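\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\hull}{\langle\mathcal{S}\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of optimal queue-size scaling\\ in switched networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study single-hop switched networks with Poisson arrivals. Shah, Walton and Zhong [\textit{Ann. Appl. Probab.} \textbf{24} (2014) 2207--2245] constructed an online policy for these networks, bounded its mean total queue size by one single-server term per capacity constraint plus a constant, and found its exact tail exponent. We give a short, self-contained proof of their theorem, for the same policy and with a slightly smaller constant. The main step regards packets as particles moving deterministically round a circle. The flux of each particle does not depend on its own position, so the stationary distribution follows from conservation of volume. No result on insensitivity, multi-class networks or large deviations is assumed.
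\end{abstract}

\noindent\textit{AMS subject classifications.} 60K25, 60K30, 90B36.\\
\textit{Key words and phrases.} Switched network, input-queued switch, store-and-forward allocation, insensitivity, Liouville's theorem.

\section{Introduction}

In a switched network, $N$ queues share a service facility that works in time slots and can attend to only certain subsets of the queues at once. These subsets form a finite set $\cS$ of \emph{schedules}. An online \emph{scheduling policy} picks one schedule per slot, knowing only the past. Input-queued switches and wireless networks with interference are the standard examples. We treat the single-hop case, where a packet leaves as soon as it is served.

How small can a policy keep the total queue size? For one queue with load $\rho$, the answer is of order $1/(1-\rho)$. For a network, one might expect to pay such a term for every queue. Shah, Walton and Zhong \cite[Theorem 5.2]{SWZ} showed that it is enough to pay one for every \emph{constraint} describing the convex hull of $\cS$, plus a constant that does not depend on the load. An $n$-port switch has $n^2$ queues but only $2n$ constraints, so this gives the heavy-traffic scaling $n/(1-\rho)$ conjectured in \cite{STZ11}. They also determined the tail exponent of the total queue size.

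Their policy simulates a continuous-time network under the store-and-forward allocation (SFA) and rounds its service to schedules. The rounding is elementary, and the difficulty lies in the simulated network. The proof in \cite{SWZ} takes the feasibility of SFA from the theory of closed multi-class networks \cite{KMW,Walton}, and its stationary distribution from Zachary's insensitivity theorem \cite{Zachary}. It then passes to an auxiliary product-form network to count packets, and applies a large-deviations theorem from \cite{GOW} to obtain the tail.

This paper proves the whole theorem without those tools. Two observations do most of the work. The first is that SFA is encoded by one rational function. Deleting a factor of this function proves feasibility, and evaluating it gives the distribution of the number of packets. The second is that the simulated network, together with its future arrivals, is a deterministic flow on a torus. A one-line identity, equation \eqref{eq:flux}, says that this flow is divergence-free with respect to the proposed stationary density. Beyond these, we need only Carath\'eodory's theorem, Wald's identity and Kac's theorem for Markov chains.

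\subsection{Organization}
Section~\ref{sec:model} sets up the model, and Section~\ref{sec:related} reviews earlier work and records what we borrow. Section~\ref{sec:sfa} analyzes the simulated network and contains the new argument. Section~\ref{sec:main} defines the policy, states the main theorem, draws its consequences for optimality, and proves it. Section~\ref{sec:disc} concludes. One routine computation is left to the Appendix.

\paragraph{Notation.}
Inequalities between vectors hold in each coordinate. We write $e_i$ for the $i$th unit vector, $\mathbf 1$ for the all-ones vector, $|x|=\sum_i x_i$ for $x\ge0$, and $z^m=\prod_i z_i^{m_i}$. The convex hull of $\cS$ is $\hull$.

\section{Switched network model}\label{sec:model}

\subsection{Queueing dynamics}
The set $\cS\subset\{0,1\}^N$ contains every $e_i$ and is monotone: a $0$--$1$ vector lying below a schedule is a schedule. At time $\tau\in\Z_+$ the policy chooses $\sigma(\tau)\in\cS$. If $a(\tau)$ counts the arrivals in $(\tau,\tau+1]$, the queue sizes obey
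\begin{equation}\label{eq:lindley}
Q(\tau+1)=[Q(\tau)-\sigma(\tau)]^+ +a(\tau).
\end{equation}

\subsection{Stochastic model}
The queues are fed by independent Poisson processes, with rate vector $\lambda\neq0$. We use the following textbook result; see \cite[Theorem 10.2.2 and Chapter 13]{MT}.

\begin{theorem}[Kac]\label{thm:kac}
Suppose that a Markov chain on a standard Borel space has a state $o$ that is reached with positive probability from every state, and that $P(o,\{o\})>0$. Let $T$ be the first time $\tau\ge1$ at which the chain is at $o$. A stationary distribution exists if and only if $\E_oT<\infty$, and it is then unique. In that case the set $\{x:\Prob_x(T<\infty)=1\}$ is absorbing, the chain is positive Harris recurrent on it, and from each of its points the law of the chain converges in total variation to the stationary distribution.
\end{theorem}

\subsection{Useful quantities}
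Fix a description
\begin{equation}\label{eq:poly}
\hull=\{x\in\Reals_+^N: Rx\le \mathbf 1\},\qquad R\in\Reals_+^{J\times N}.
\end{equation}
This is the description $Rx\le C$ of \cite{SWZ} with row $j$ divided by $C_j$, which affects neither the policy nor the theorem.\footnote{As the load formula (10) of \cite{SWZ} requires, the rows of $R$ must include any bound $x_i\le1$ that the other rows do not imply.} Since $\hull$ is bounded, no column of $R$ is zero. Put
\[
\rho(x)=\max_j\,(Rx)_j,\qquad K=\max_{\sigma\in\cS}|\sigma|.
\]
On $\Reals_+^N$ the function $\rho(\cdot)$ is monotone and subadditive. By \eqref{eq:poly}, $\rho(x)$ is the least total weight with which $x$ can be written as a nonnegative combination of schedules. In particular,
\begin{equation}\label{eq:K}
|x|\le K\rho(x).
\end{equation}
The load of constraint $j$ is $\rho_j=(R\lambda)_j$, and the system load is $\rho=\rho(\lambda)=\max_j\rho_j$. We assume throughout that $\rho<1$. The function
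\[
u(\theta)=\int_0^1e^{\theta s}\,ds=\frac{e^\theta-1}{\theta}
\]
increases strictly from $1$ to $\infty$ on $[0,\infty)$. Hence there is a unique $\theta^*>0$ with $\rho\,u(\theta^*)=1$, that is, with $\rho(e^{\theta^*}-1)=\theta^*$.

\subsection{Motivating example}
An $n$-port input-queued switch has a queue for each input--output pair, and its schedules are the matchings of inputs to outputs. By the Birkhoff--von Neumann theorem, \eqref{eq:poly} holds with one $0$--$1$ row for each port. Thus $N=n^2$, $J=2n$ and $K=n$.

\section{Related works}\label{sec:related}

Work after \cite{SWZ} on queue-size scaling has concentrated on the input-queued switch. Maguluri and Srikant \cite{MS} used a drift argument to show that the maximum weight policy also attains the scaling $n/(1-\rho)$ in heavy traffic. Batching policies give better bounds when $n$ is large relative to $1/(1-\rho)$; see Shah, Tsitsiklis and Zhong \cite{STZ16}, Xu and Zhong \cite{XZ}, and Ameen and Wang \cite{AW}. These results do not give the bound for general $\cS$ or the exact tail exponent, and we know of no proof of the full theorem other than the original. The rounding of fluid schedules in switches was studied earlier by Rosenblum et al.\ \cite{RCGT}.

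A second line of work concerns insensitivity. SFA is due to Massouli\'e, and was analyzed by Bonald and Prouti\`ere \cite{BP02,BP03} for phase-type service requirements. Zachary \cite{Zachary} treated general requirements, including the deterministic ones needed here. Developing an idea of Pechinkin, he compares the semigroup of the network with that of a closed system in which finished jobs restart. His is the closest earlier argument to ours. The link between balance and insensitivity is older; see \cite{Burman,Kelly,Whittle}.

Thus the statements in Section~\ref{sec:sfa} are essentially known, and our contribution is their proof. Identity \eqref{eq:flux} is a form of the balance property. Replacing a Poisson source by a delay stage in a closed network is a classical device, as is the use of generating functions for normalizing constants. We have not found elsewhere the reduction to a volume-preserving flow. The lower tail bound in the Appendix is a Lundberg-type estimate; cf.\ \cite{Asmussen}. The policy, the use of Carath\'eodory's theorem to control its rounding error, and the idea of emptying the system during a gap in the arrivals all come from \cite{SWZ}. We prove each of these steps in the form we need.

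\section{Insensitivity by conservation of volume}\label{sec:sfa}

\paragraph{Model.}
The \emph{virtual network} runs in continuous time and has $N$ routes. Each arrival to queue $i$ also places a packet with one unit of work on route $i$. The state $Y(t)$ is the finite multiset of pairs $(i,x)$ giving the route $i$ and the residual work $x\in(0,1]$ of each packet present. Let $M_i(t)$ be the number of packets on route $i$, and $W_i(t)$ their total residual work. When $M(t)=m$, route $i$ is served at rate $\phi_i(m)$, split equally among its packets. A packet leaves when its residual work reaches $0$.

\paragraph{Store-and-forward allocation.}
Define $\Phi$ and $\phi$ by
\begin{equation}\label{eq:F}
F(z)=\prod_{j=1}^J\frac1{1-(Rz)_j}=\sum_{m\in\Z_+^N}\Phi(m)z^m,
\qquad
\phi_i(m)=\frac{\Phi(m-e_i)}{\Phi(m)},
\end{equation}
with $\Phi=0$ outside $\Z_+^N$. Expanding each factor by the geometric series and the multinomial theorem gives formula (16) of \cite{SWZ}, so this is their allocation. The series converges when $z\ge0$ and $\rho(z)<1$. Its coefficients are positive because $R$ has no zero column.

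\begin{lemma}\label{lem:feasible}
For every $m\in\Z_+^N$, we have $\phi(m)\in\hull$.
\end{lemma}

\begin{proof}
The series $(1-(Rz)_j)F(z)$ is the product in \eqref{eq:F} with one factor deleted, so its coefficients are nonnegative. The coefficient of $z^m$ is $\Phi(m)\bigl(1-(R\phi(m))_j\bigr)$.
\end{proof}

Let $\pi$ be the distribution of a state in which
\begin{equation}\label{eq:pi}
\Prob(M=m)=\Phi(m)\lambda^m/F(\lambda)
\end{equation}
and, given $M$, the residual works are independent and uniform on $(0,1]$.

\begin{theorem}\label{thm:sfa}
The Markov chain $(Y(\tau))_{\tau\in\Z_+}$ has $\pi$ as its unique stationary distribution. Its mean return time to the empty state $\emptyset$ is finite.
\end{theorem}

\begin{proposition}\label{prop:work}
Under $\pi$, the total work $|W|$ satisfies:
\begin{enumerate}
\item[(i)] $\E|W|=\frac12\sum_j\rho_j/(1-\rho_j)$;
\item[(ii)] $\E e^{\theta|W|}<\infty$ for $0<\theta<\theta^*$;
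\item[(iii)] $\Prob(|W|>x)\ge e^{-\theta^*(x+1)}$ for $x\ge0$.
\end{enumerate}
\end{proposition}

The proposition is a direct computation from \eqref{eq:pi}, given in the Appendix.

\begin{proof}[Proof of Theorem~\ref{thm:sfa}]
Without arrivals, the network empties from any state in finite time. By Theorem~\ref{thm:kac}, it is therefore enough to show that $Y(0)\sim\pi$ implies $Y(1)\sim\pi$.

Put $\Psi(m)=m_1!\cdots m_N!\,\Phi(m)$. A packet on route $i$ is served at speed
\begin{equation}\label{eq:speed}
\phi_i(m)/m_i=\Psi(m-e_i)/\Psi(m).
\end{equation}
Also, $\pi$ is the law of a Poisson process on $\{1,\dots,N\}\times(0,1]$, with intensity $\lambda_i\,dx$ on route $i$, reweighted by $\Psi(M)$ and normalized. Indeed, the Poisson law gives $\{M=m\}$ probability proportional to $\lambda^m/(m_1!\cdots m_N!)$, and makes the positions independent and uniform.

\medskip\noindent\emph{Step 1: put the arrivals on a circle.}
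Identify the circle $\Reals/2\Z$ with $(0,2]$. Take a Poisson process of particles on $\{1,\dots,N\}\times(0,2]$ with the same intensities. Reweight its law by $\Psi(m)$, where $m$ counts, by route, only the particles in $(0,1]$, and call the normalized law $\mu$. Under $\mu$ the particles in $(0,1]$ have law $\pi$, and those in $(1,2]$ form an independent Poisson process.

Now move every particle downward, at speed $1$ in $(1,2]$ and at speed \eqref{eq:speed} in $(0,1]$. A particle that reaches $0$ continues from $2$. A particle starting at $1+t$ enters $(0,1]$ at time $t$, and one that leaves $(0,1]$ at a time $t>0$ is not back until time $t+1$. So during $[0,1]$, the arc $(0,1]$ is exactly the virtual network, started from $\pi$ and fed by independent Poisson arrivals. It suffices to prove that this deterministic motion preserves $\mu$.

\medskip\noindent\emph{Step 2: compute the flux.}
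The number $n$ of particles and their routes never change. Label the particles in random order, and condition on $n\ge1$ and on the routes. The vector $x$ of positions then has density proportional to $\psi(x)=\Psi(m(x))$ on the torus $(\Reals/2\Z)^n$. Let $v_k(x)>0$ be the speed of particle $k$, and let $m^k(x)$ count the particles in $(0,1]$ \emph{other than} $k$. Then
\begin{equation}\label{eq:flux}
\psi(x)\,v_k(x)=\Psi\bigl(m^k(x)\bigr).
\end{equation}
For $x_k\in(0,1]$ this is \eqref{eq:speed}. For $x_k\in(1,2]$ it holds because $v_k=1$ and $m=m^k$. The right side does not depend on $x_k$, so the field $\psi v$ has zero divergence. For a smooth field, Liouville's theorem would now show that the flow $\dot x=-v(x)$ preserves $\psi\,dx$. Our field is piecewise constant, so we check this directly.

\medskip\noindent\emph{Step 3: conserve volume.}
The torus is tiled by $2^n$ unit cubes, the products of the arcs $(0,1]$ and $(1,2]$, and $\psi$ and $v$ are constant on each. The flow $T_t$ follows straight lines inside the cubes and, as the speeds are bounded, changes cube finitely often in bounded time. For a bounded Borel function $f$, set
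\[
h=f\circ T_1-f,\qquad g(x)=\int_0^1f(T_sx)\,ds,
\]
so that
\begin{equation}\label{eq:along}
g(T_tx)-g(x)=\int_0^th(T_sx)\,ds .
\end{equation}
We must show that $\int h\psi\,dx=0$.

Fix a cube $B$. The flow enters it through the union $\partial^+B$ of its upper faces and leaves through the union $\partial^-B$ of its lower faces. On the two faces perpendicular to $e_k$, let $\omega$ be $v_k$ times surface measure, where $v$ is the value in $B$. Up to a null set, $B$ is partitioned into straight trajectories, each running from a point $z\in\partial^+B$ to a point $z'\in\partial^-B$. In the coordinates $x=z-sv$ we have $dx=\omega(dz)\,ds$. The map $z\mapsto z'$ preserves $\omega$, because on both boundaries $\omega$ is $\|v\|_2$ times the area of the orthogonal projection along $v$. Hence, by Fubini's theorem and \eqref{eq:along},
\[
\int_B h\psi\,dx=\int_{\partial^-B}g\,\psi_B\,d\omega-\int_{\partial^+B}g\,\psi_B\,d\omega,
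\]
where $\psi_B$ is the value of $\psi$ in $B$. Sum over all cubes. Each face perpendicular to $e_k$ is a lower face of one cube and an upper face of another. These two cubes differ only in coordinate $k$, so by \eqref{eq:flux} they give the face the same weight $\psi v_k$. All terms cancel.
\end{proof}

\section{Main result: the policy and its performance}\label{sec:main}

\subsection{The policy}

The scheduler simulates the virtual network, starting from $Y(0)=\emptyset$. At time $\tau$ it computes the amount by which the real network lags behind,
\[
D(\tau)=Q(\tau)-W(\tau),
\]
and chooses $\sigma(\tau)$ as follows.
\begin{enumerate}
\item[(a)] If $D(\tau)=\sum_{\sigma\in\cS}\alpha_\sigma\sigma$ for some $\alpha\ge0$ that has $\sum_\sigma\alpha_\sigma=\rho(D(\tau))$ and some weight $\alpha_{\sigma'}\ge1$, choose such a $\sigma'$.
\item[(b)] Otherwise, choose a schedule $\sigma\le D(\tau)$ with $|\sigma|$ as large as possible.
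\end{enumerate}
Ties are broken by any fixed measurable rule.

If $D(\tau)\ge0$, then in both cases $\sigma(\tau)\le D(\tau)\le Q(\tau)$, so no service is wasted in \eqref{eq:lindley}. The two networks have the same arrivals, and therefore
\begin{equation}\label{eq:D}
D(\tau+1)=D(\tau)-\sigma(\tau)+s(\tau),\qquad s(\tau)=\int_\tau^{\tau+1}\phi(M(t))\,dt .
\end{equation}
By induction, $D(\tau)\ge0$ at all times, and the policy is well defined. When $Q(0)=0$, equation \eqref{eq:D} shows that $D$ is cumulative virtual service minus cumulative real service. This is the definition in \cite[Section 5.1]{SWZ}, so the policy is theirs.

The pair $X(\tau)=(Y(\tau),Q(\tau))$ is a Markov chain on the set of pairs $(y,q)$ with $q\in\Z_+^N$ and $q\ge W(y)$. Write $o=(\emptyset,0)$.

\begin{theorem}\label{thm:main}
Let $\rho<1$. For every initial queue vector $Q(0)$, the chain $X$ reaches $o$ in finite expected time. It is positive Harris recurrent on an absorbing set containing all these initial states, and its law converges in total variation to its unique stationary distribution. Under this distribution:
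\begin{enumerate}
\item[(1)] the mean total queue size satisfies
\[
\E|Q|\le\frac12\sum_{j=1}^J\frac{\rho_j}{1-\rho_j}+K(N+1);
\]
\item[(2)] with $\theta^*$ the positive root of $\rho(e^\theta-1)=\theta$,
\[
\lim_{x\to\infty}\frac1x\log\Prob(|Q|\ge x)=-\theta^*.
\]
\end{enumerate}
\end{theorem}

This contains Theorem 5.2 of \cite{SWZ}. There the additive constant is $K(N+2)$, and recurrence is stated for a system that starts empty \cite[Lemma 5.10]{SWZ}.

\subsection{Optimality of the policy}

The optimality statements of \cite{SWZ} for $0$--$1$ constraints follow from a single comparison. They are not used in the proof of Theorem~\ref{thm:main}.

\begin{corollary}
Suppose that $R$ has entries in $\{0,1\}$. Under any policy for which $Q(\tau)$ has a limiting distribution, that distribution satisfies
\[
\liminf_{x\to\infty}x^{-1}\log\Prob(|Q|\ge x)\ge-\theta^*,
\]
so the exponent in Theorem~\ref{thm:main} is optimal. In an $n$-port switch with load $\rho$ at every port, any such policy has $\E|Q|\ge n\rho/(2(1-\rho))$, while the policy above has $\E|Q|\le n\rho/(1-\rho)+n(n^2+1)$.
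\end{corollary}

\begin{proof}
Fix $j$ with $\rho_j>0$. Let $V(t)$ be the work in a unit-rate server that starts empty and receives the arrivals to the queues in row $j$. Then $V(\tau+1)\le[V(\tau)-1]^++(Ra(\tau))_j$. A schedule serves at most one of these queues, so $(RQ(\tau))_j$ satisfies the reverse inequality. By induction, $(RQ(\tau))_j\ge V(\tau)$. The server is the virtual network with $N=J=1$ and load $\rho_j$, so Theorems~\ref{thm:kac} and~\ref{thm:sfa} and Proposition~\ref{prop:work} describe its limit. For the tail, take $\rho_j=\rho$ and use part (iii). For the switch, sum part (i) over the $n$ input ports. The upper bound is Theorem~\ref{thm:main}(1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We bound the lag $D$, deduce recurrence, and then transfer Proposition~\ref{prop:work} from $W$ to $Q$.

\subsubsection*{Part 1. Dominance}

\begin{lemma}\label{lem:lag}
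For every $\tau$, we have $\rho(D(\tau))\le\max\{\rho(D(0)),N+1\}$.
\end{lemma}

\begin{proof}
Write $d=D(\tau)$, $r=\rho(d)$ and $\sigma=\sigma(\tau)$. In case (a), $d-\sigma$ is a nonnegative combination of schedules of total weight $r-1$, so $\rho(d-\sigma)\le r-1$.

Case (a) always applies when $r\ge N$. Indeed, $d/r$ lies in a face $\{x\in\hull:(Rx)_j=1\}$, which has dimension at most $N-1$ and is the convex hull of the schedules in it. By Carath\'eodory's theorem, $d$ is a nonnegative combination of at most $N$ schedules with total weight $r$, and one of the weights is at least $1$. So in case (b) we have $\rho(d-\sigma)\le r<N$.

Lemma~\ref{lem:feasible} gives $\rho(s(\tau))\le1$. By \eqref{eq:D} and subadditivity, $\rho(D(\tau+1))\le\max\{r,N+1\}$ in both cases.
\end{proof}

\subsubsection*{Part 2. Positive recurrence}

Call the slot $(\tau,\tau+1]$ \emph{quiet} if $Y(\tau)=\emptyset$ and the slot has no arrivals. At the start of a quiet slot, $D=Q$ is an integer vector. If it is nonzero, both (a) and (b) choose a nonzero schedule, so $|Q|$ decreases by at least one. It follows that a long enough gap in the arrivals takes $X$ to $o$ from any state. Moreover, $X$ stays at $o$ during a quiet slot. Thus Theorem~\ref{thm:kac} applies to $X$.

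Now start from $(\emptyset,Q(0))$. By Lemma~\ref{lem:lag} and \eqref{eq:K}, there is a deterministic integer $L\ge1$ with $|D(\tau)|\le L$ for all $\tau$. So any $L$ consecutive quiet slots end with $X=o$. The excursions of $(Y(\tau))$ from $\emptyset$, together with their arrivals, are i.i.d., and by Theorem~\ref{thm:sfa} they have finite mean length $\ell$. Group them into blocks of $L$ excursions. Each block consists of $L$ quiet slots with probability $e^{-L|\lambda|}$. By Wald's identity, the first such block ends at a time of mean $L\ell e^{L|\lambda|}<\infty$.

Hence $X$ reaches $o$ at a positive time of finite mean. This includes the case $X(0)=o$, so Theorem~\ref{thm:kac} gives all the recurrence, uniqueness and convergence assertions.

\subsubsection*{Part 3. Completing the proof}

Consider $X$ in stationarity. Its first component is stationary for the virtual network, so it has law $\pi$. Started from $o$, the chain always has $\rho(D)\le N+1$ by Lemma~\ref{lem:lag}. By convergence in total variation, the same holds almost surely in stationarity. Thus \eqref{eq:K} gives
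\[
|W|\le|Q|\le|W|+K(N+1).
\]
Claim (1) follows from Proposition~\ref{prop:work}(i). For $0<\theta<\theta^*$ and $x\ge0$, part (iii) and Markov's inequality give
\[
e^{-\theta^*(x+1)}\le\Prob(|Q|\ge x)\le e^{-\theta x}\,e^{\theta K(N+1)}\,\E e^{\theta|W|},
\]
and the last expectation is finite by part (ii). Take logarithms, divide by $x$, let $x\to\infty$, and then let $\theta\uparrow\theta^*$. This proves (2). \qed

\section{Discussion}\label{sec:disc}

The proof separates two properties of SFA. Stationarity uses only the ratio form of $\phi$ in \eqref{eq:F}, so Steps 1--3 apply to any positive $\Phi$ with $\sum_m\Phi(m)\lambda^m<\infty$. The factorization of $F$ is needed only for feasibility and for the distribution of the total work. Deterministic service requirements lie outside the phase-type theory, but for this argument they are the natural case, because they make the whole motion deterministic.

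Since the policy is unchanged, so are its limitations. Evaluating $\Phi$ is expensive, and for the switch the additive term is of order $n^3$. The theorem therefore does not settle the regime in which $n$ grows quickly relative to $1/(1-\rho)$; see \cite{AW} for recent progress there.

\appendix
\section{Proof of Proposition~\ref{prop:work}}

By \eqref{eq:F} and \eqref{eq:pi}, for $0\le z<1/\rho$,
\[
\E z^{|M|}=\frac{F(z\lambda)}{F(\lambda)}=\prod_{j=1}^J\frac{1-\rho_j}{1-\rho_jz}.
\]
So $|M|$ is distributed as a sum of independent geometric variables $G_j$ with $\Prob(G_j\ge k)=\rho_j^k$, and $|W|$ is a sum of $|M|$ independent uniform variables on $(0,1]$. This gives (i). It also gives (ii), since $\E e^{\theta|W|}=\E\,u(\theta)^{|M|}$ and $u(\theta)<1/\rho$ for $\theta<\theta^*$.

For (iii), choose $j$ with $\rho_j=\rho$. Let $p(x)$ be the probability that a sum of $G_j$ independent uniform variables exceeds $x$, so that $\Prob(|W|>x)\ge p(x)$. We have $p(x)=1$ for $x<0$. Conditioning on whether $G_j=0$ gives
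\[
p(x)=\rho\int_0^1p(x-s)\,ds,\qquad x\ge0 .
\]
The function $e^{-\theta^*(x+1)}$ satisfies the same equation, because $\rho\,u(\theta^*)=1$. Hence so does the difference $e^{-\theta^*(x+1)}-p(x)$, which is at most $1$ on $[-1,\infty)$ and at most $0$ on $[-1,0)$. The supremum $\delta$ of its positive part on $[-1,\infty)$ therefore satisfies $\delta\le\rho\delta$, and so $\delta=0$. \qed

\end{document}
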